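\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ws}{weak$^\star$}
\newcommand{\zinf}{z^{(\infty)}}

\title{A short proof of asymptotic mass conservation\\
for the modified Becker--D\"oring equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herrmann, Naldzhieva and Niethammer have shown that the thermodynamically
consistent Becker--D\"oring equations lose no mass as $t\to\infty$ if the
fraction of free atoms eventually stays below its critical value by a fixed
margin. We prove this theorem, under the same hypotheses, by evaluating each
tail sum of the solution at a time when it is largest. Neither a supersolution
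nor a comparison principle is needed. We also give direct proofs of the
accompanying results on equilibrium states and on convergence to equilibrium.

\medskip\noindent
\emph{Key words:} Becker--D\"oring equations, conservation of mass,
tail estimates, convergence to equilibrium
\end{abstract}

\section{Introduction}

The Becker--D\"oring equations \cite{BD35} model a population of clusters that
grow and shrink by one atom at a time. Let $z_l(t)\ge0$ be the amount of
clusters with $l\ge1$ atoms, and let $J_l$ be the net rate at which
$l$-clusters turn into $(l+1)$-clusters. Then
\begin{equation}\label{BD}\tag{BD}
\ddt z_l=J_{l-1}-J_l\quad\text{for } l\ge1,
\qquad J_0=-\sum_{l=1}^\infty J_l .
\end{equation}
The mass $\varrho(z)=\sum_l l z_l$ is constant in time, but part of it may
drift to ever larger clusters and be missing in the limit $t\to\infty$. The
hard step in the analysis of this limit is to exclude such a loss when
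fragmentation dominates. It amounts to a bound, uniform in time, for the
\emph{tails}
\[
\zeta_l=\sum_{n=l}^\infty z_n .
\]

\subsubsection*{The standard model}

For the classical fluxes $J_l=c_lz_1z_l-d_{l+1}z_{l+1}$, convergence to
equilibrium was established by Ball, Carr and Penrose \cite{BCP86} for a
restricted class of initial data. Ball and Carr \cite{BC88} removed the
restriction by means of a maximum principle for tails. Their method was
developed further by Ca\~nizo \cite{Can05}, who builds on unpublished notes of
Lauren\c cot and Mischler; see also \cite{LM02} for the use of the variables
$\zeta_l$, and \cite{Sch20} for a tightness estimate in exchange-driven growth.

The shortest version known to us is due to Ca\~nizo, Einav and Lods
\cite[Section~2]{CEL19}. It has three steps: a comparison principle for an
infinite system of differential inequalities, the recursive construction of a
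supersolution above the initial tails, and a moment estimate for this
supersolution. A different route, through a logarithmic Sobolev inequality,
was recently taken by Scholten \cite{Sch26} for a system with two kinds of atoms.

\subsubsection*{The model of Dreyer and Duderstadt}

Thermodynamic considerations in \cite{DD06} lead to another closure of
\eqref{BD}. In the form studied by Herrmann, Naldzhieva and Niethammer
\cite{HNN06} it reads
\begin{equation}\label{MBD}\tag{MBD}
J_l(z)=\gamma_l\bigl(z_1z_l-N(z)\,r_l\,z_{l+1}\bigr)\quad\text{for } l\ge1,
\qquad N(z)=\sum_{l=1}^\infty z_l,\qquad r_l=\frac{q_l}{q_{l+1}} .
\end{equation}
Here $\gamma_l$ and $q_l$ are positive constants with $q_1=1$. As in
\cite{HNN06}, the only assumptions are
\begin{align}
&0<R:=\lim_{l\to\infty}r_l<\infty,\label{A1}\tag{A1}\\
&\lim_{l\to\infty}\gamma_l/l=0.\label{A2}\tag{A2}
\end{align}
The Lyapunov function of this model is the nonconvex \emph{availability}
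$A(z)=\sum_l z_l\ln\bigl(z_l/(q_lN(z))\bigr)$.

The main theorem of \cite{HNN06} says that no mass is lost as $t\to\infty$ if
$z_1/N\le R'<R$ for all large times. Its proof, in Sections~4.3 and~4.4 of that
paper, adapts \cite{BC88}. It rests on a cone of barrier sequences, on minimal
majorants in this cone and their summability, and on a truncated comparison
argument.

\subsubsection*{Aims and results}

Our aim is a proof of this theorem (Theorem~\ref{thm:main} below) that
involves no barriers at all. We consider the running maxima
$M_l=\max_{[t_0,T]}\zeta_l$ and look at the sign of a single flux at a time
when $M_l$ is attained. For large $l$ this gives
\[
M_l\le\zeta_l(t_0)+\theta M_{l-1}
\]
with $\theta<1$ independent of $T$, and the theorem follows by summation. The
complete argument is in Section~\ref{sec:proof}. Apart from it, the theorem
needs only the elementary facts \eqref{eq:tails} and \eqref{eq:zeta}.

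The remaining material serves to deduce convergence to equilibrium without
quoting any lemma from \cite{HNN06}. In Section~\ref{sec:sol} we specify the
class of solutions and show that the availability decreases along each of
them. Section~\ref{sec:equi} identifies the equilibrium states and the
minimizers of the availability. In Section~\ref{sec:lim} we state the main
theorem, derive the long time behavior in all cases settled in \cite{HNN06},
and finally prove the theorem. The results are essentially those of
\cite{HNN06}; our contribution is the method of proof.

\section{Solutions and availability}\label{sec:sol}

Let $X$ be the space of sequences with $\|z\|_X=\sum_l l|z_l|<\infty$, and let
$X_{0+}$ be its nonnegative cone. We fix $\varrho_0>0$ and set
$K=\{z\in X_{0+}:\varrho(z)\le\varrho_0\}$. On $K$, \ws\ convergence is the same
as componentwise convergence \cite{BCP86}, and we use the term only in this
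sense. By a diagonal argument and Fatou's lemma, $K$ is sequentially \ws\
compact. Each $z\in K$ satisfies
\begin{equation}\label{eq:tails}
z_l=\zeta_l-\zeta_{l+1},\qquad 0\le\zeta_l\le\varrho_0/l,\qquad
\varrho(z)=\sum_{l=1}^\infty\zeta_l .
\end{equation}
In particular the series defining $\zeta_l$ converges uniformly on $K$, so that
$\zeta_l$ and $N=\zeta_1$ are \ws\ continuous there.

Following \cite{HNN06} we put $\tilde q_l=q_lR^l$ and, with $0\ln0=0$,
\[
\tilde A(z)=A(z)-\varrho(z)\ln R
=\sum_{l=1}^\infty z_l\ln z_l-\sum_{l=1}^\infty z_l\ln\tilde q_l-N\ln N .
\]
Assumption \eqref{A1} gives $\tilde q_{l+1}/\tilde q_l\to1$, and hence
$\ln\tilde q_l=o(l)$.

\begin{lem}\label{lem:cont}
The series $\sum_l|J_l|$, $\sum_lz_l|\ln\tilde q_l|$ and $\sum_lz_l|\ln z_l|$
converge uniformly and are bounded on $K$. Consequently, $\tilde A$ and all
$J_l$, $l\ge0$, are bounded and \ws\ continuous on $K$.
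\end{lem}

\begin{proof}
If $b_l=o(l)$, then $\sum_{l\ge n}|b_l|z_l\le\varrho_0\sup_{l\ge n}|b_l|/l\to0$.
Since $|J_l|\le\varrho_0\gamma_l(z_l+r_lz_{l+1})$, this settles the first two
series. For the third we use $x|\ln x|\le Cx^{2/3}$ on $[0,\varrho_0]$ and
H\"older's inequality,
$\sum_{l\ge n}z_l^{2/3}\le\varrho_0^{2/3}\bigl(\sum_{l\ge n}l^{-2}\bigr)^{1/3}$.
\end{proof}

By a \emph{solution} we mean a function $z:[0,\infty)\to X_{0+}$ with continuous
components and constant mass $\varrho_0$ which satisfies \eqref{BD},
\eqref{MBD} in time-integrated form. This class contains the solutions
constructed in \cite[Section~2]{HNN06}, and our statements hold for every
member of it. The fluxes are continuous in time by Lemma~\ref{lem:cont}, so
\eqref{BD} holds classically. Adding the integrated equations with indices
$l,\dots,n$, and using that $J_n\to0$ uniformly, we find
\begin{equation}\label{eq:zeta}
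\ddt\zeta_l=J_{l-1}\qquad\text{for all } l\ge1 .
\end{equation}

The next lemma is a variant of the $H$-theorem of \cite{BCP86}. In \cite{HNN06}
such an estimate is obtained for limits of truncated systems. It is not needed
for Theorem~\ref{thm:main}.

\begin{lem}\label{lem:diss}
For each $l\ge1$ there is $\kappa_l>0$ such that every solution satisfies
\[
\tilde A(z(t_2))+\kappa_l\int_{t_1}^{t_2}J_l^2\dt\le\tilde A(z(t_1))
\qquad\text{for } 0\le t_1\le t_2 .
\]
\end{lem}

\begin{proof}
All components are positive at every time $s>0$. Otherwise let $k$ be the
smallest index with $z_k(s)=0$. Then \eqref{BD} gives $\ddt z_k(s)>0$ (for $k=1$
because $z(s)\ne0$), so $z_k$ would be negative shortly before $s$.

By continuity we may assume $t_1>0$. Set $u_k=\ln\bigl(z_k/(\tilde q_kN)\bigr)$ and
\[
D_k=J_k\,(u_1+u_k-u_{k+1})=\gamma_k(x-y)(\ln x-\ln y),
\qquad x=z_1z_k,\quad y=Nr_kz_{k+1}.
\]
Since $(x-y)(\ln x-\ln y)\ge(x-y)^2/\max\{x,y\}$, we have $D_k\ge\kappa_kJ_k^2$
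with $1/\kappa_k=\gamma_k(1+r_k)\varrho_0^2$. For
$E_n=\sum_{k\le n}z_k\ln(z_k/\tilde q_k)-N\ln N$, summation by parts and
$\ddt N=J_0$ yield
\[
\ddt E_n=-\sum_{k<n}D_k-u_1\sum_{k\ge n}J_k+(\ln\tilde q_n-1)J_n-J_n\ln z_n .
\]
Let $n>\max\{l,\varrho_0\}$ and integrate over $[t_1,t_2]$. The first term
contributes at most $-\kappa_l\int J_l^2\dt$. The contribution of the second
tends to $0$ as $n\to\infty$ by Lemma~\ref{lem:cont}. So does that of the third,
because $|\int J_n\dt|\le\varrho_0/n$ by \eqref{eq:tails} and \eqref{eq:zeta}.
As $z_n\le1$, the fourth contributes at most $\varrho_0\gamma_n\varepsilon_n$,
where $\varepsilon_n=\int z_n|\ln z_n|\dt$. Lemma~\ref{lem:cont} shows
$\sum_n\varepsilon_n<\infty$, so $n\varepsilon_n\to0$ along a subsequence. We pass
to the limit along this subsequence, using \eqref{A2} and $E_n\to\tilde A$.
\end{proof}

\section{Equilibrium states}\label{sec:equi}

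We call $z\in X_{0+}$ an equilibrium state if $J_l(z)=0$ for all $l\ge1$. Such
states are described by the power series
\[
\tilde f(\mu)=\sum_{l=1}^\infty\tilde q_l\,\mu^l,\qquad
\tilde g(\mu)=\sum_{l=1}^\infty l\,\tilde q_l\,\mu^l,
\]
both of which have radius of convergence $1$. The relevant condition from
\cite{HNN06} is
\begin{equation}\label{EQ}\tag{EQ}
\tilde f(1)>1,\qquad\text{or}\qquad\tilde f(1)=1\ \text{ and }\ \tilde g(1)<\infty,
\end{equation}
and we write (NEQ) for its negation.

\begin{thm}\label{thm:equi}
Under {\rm(NEQ)} the only equilibrium state is $0$. Under \eqref{EQ} there is a
unique $\bar\mu\in(0,1]$ with $\tilde f(\bar\mu)=1$, and for each
$\bar\varrho\ge0$ there is exactly one equilibrium state $\bar z(\bar\varrho)$ of
mass $\bar\varrho$. It satisfies
\[
\bar z_l(\bar\varrho)=\frac{\bar\varrho}{\tilde g(\bar\mu)}\,\tilde q_l\,\bar\mu^l,
\qquad\tilde A\bigl(\bar z(\bar\varrho)\bigr)=\bar\varrho\ln\bar\mu .
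\]
\end{thm}

\begin{thm}\label{thm:min}
Let $\bar\varrho>0$ and consider $\tilde A$ on
$\{z\in X_{0+}:\varrho(z)=\bar\varrho\}$. Under \eqref{EQ} the state
$\bar z(\bar\varrho)$ is the unique minimizer. Under {\rm(NEQ)} the infimum is $0$
and is not attained.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Let $z\ne0$ and $\mu=z_1/(RN)$. By induction on $l$, all fluxes vanish if and
only if $z_l=N\tilde q_l\mu^l$ for all $l$. A sequence of this form has sum $N$
and finite mass exactly when $\tilde f(\mu)=1$ and $\tilde g(\mu)<\infty$, and its
mass is then $N\tilde g(\mu)$. The function $\tilde f$ increases strictly and
continuously from $0$ to $\tilde f(1)\le\infty$ on $[0,1]$, and it is infinite
beyond $1$. Hence such a $\mu$ exists if and only if \eqref{EQ} holds, and it is
unique. Finally, $\tilde A(z)=\sum_lz_l\ln\mu^l=\varrho(z)\ln\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
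Take $\mu=\bar\mu$ under \eqref{EQ} and $\mu=1$ under (NEQ), so that
$\tilde f(\mu)\le1$. For $z$ of mass $\bar\varrho$ put
$w_l=N(z)\tilde q_l\mu^l$. The inequality $x\ln(x/y)\ge x-y$, which is strict
unless $x=y$, gives
\[
\tilde A(z)-\bar\varrho\ln\mu=\sum_{l=1}^\infty z_l\ln\frac{z_l}{w_l}
\ge N(z)\bigl(1-\tilde f(\mu)\bigr)\ge0 .
\]
The left hand side can vanish only if $z=w$, and then $z$ is an equilibrium
state. This proves the first claim, and it shows $\tilde A(z)>0$ under (NEQ).
The state that carries all its mass in $l$-clusters has
$\tilde A=-\bar\varrho\,l^{-1}\ln\tilde q_l$, which tends to $0$ as $l\to\infty$.
\end{proof}

\section{The limit $t\to\infty$}\label{sec:lim}

From now on $z$ is a solution. A \emph{limit state} is a \ws\ limit $\zinf$ of
$z(t_m)$ along some sequence $t_m\to\infty$. Since $K$ is compact, limit states
exist, and if there is only one, then $z(t)$ converges \ws\ to it.

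\subsection{Auxiliary result}

\begin{lem}\label{lem:omega}
The limit $\tilde A_\infty=\lim_{t\to\infty}\tilde A(z(t))$ exists, and every limit
state is an equilibrium state with $\tilde A(\zinf)=\tilde A_\infty$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:cont} and~\ref{lem:diss}, $\tilde A(z(t))$ is bounded and
nonincreasing, and $\int_0^\infty J_l^2\dt<\infty$ for $l\ge1$. The flux $J_l$ is a
polynomial in finitely many tails. These are bounded and, by \eqref{eq:zeta},
have bounded derivatives. Thus $t\mapsto J_l(z(t))$ is Lipschitz and square
integrable, so it tends to $0$. The claim follows from the \ws\ continuity of
$J_l$ and $\tilde A$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:main}
Assume that for some $R'\in[0,R)$ and $t_0\ge0$ we have
\[
\lambda(t):=z_1(t)/N(z(t))\le R'\qquad\text{for all } t\ge t_0 .
\]
Then
\begin{equation}\label{eq:dom}
\sum_{l=1}^\infty\ \sup_{t\ge t_0}\zeta_l(t)<\infty,
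\end{equation}
and every limit state has mass $\varrho(\zinf)=\varrho_0$.
\end{thm}

We postpone the proof and first draw the consequences. The cases are labeled
as in \cite[Section~4.2]{HNN06}.

\begin{cor}\label{cor:table}
As $t\to\infty$, the solution behaves as follows.
\begin{center}\upshape
\begin{tabular}{llll}
Case & Conditions & Limit & Convergence\\ \hline
NEQ\rule{0pt}{13pt} & (NEQ) & $0$ & \ws\\
EQ-2 & $\tilde f(1)>1$, $R>1$ & $\bar z(\varrho_0)$ & strong in $X$\\
EQ-3a & $\tilde f(1)>1$, $R\le1$, $\tilde A_\infty=0$ & $0$ & \ws\\
EQ-3b & $\tilde f(1)>1$, $R\le1$, $\tilde A_\infty<0$ & $\bar z(\varrho_0)$ & strong in $X$
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
Under (NEQ), Lemma~\ref{lem:omega} and Theorem~\ref{thm:equi} leave $0$ as the only
limit state. Now let $\tilde f(1)>1$, so that $\bar\mu<1$. The same two results
show that the only limit state is $\zinf=\bar z(\varrho_\infty)$ with
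$\varrho_\infty=\tilde A_\infty/\ln\bar\mu$. This settles EQ-3a.

In case EQ-2 we have $\lambda\le1<R$. In case EQ-3b we have $\zinf\neq0$, and
therefore $\lambda(t)\to\zinf_1/N(\zinf)=R\bar\mu<R$. In both cases
Theorem~\ref{thm:main} gives $\varrho_\infty=\varrho_0$. Since $z(t)$ and $\zinf$ then
have equal mass,
$\|z(t)-\zinf\|_X=2\sum_ll\,\bigl(\zinf_l-z_l(t)\bigr)_+$, which tends to $0$ by
dominated convergence.
\end{proof}

The borderline case EQ-1, in which $\tilde f(1)=1$ and $\tilde g(1)<\infty$, is
left open in \cite{HNN06}, and we do not decide it either.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose $\theta\in(R'/R,1)$ and, by \eqref{A1}, an index $l_0$ with
$R'\le\theta r_l$ for all $l\ge l_0$. For $l>l_0$ and $t\ge t_0$, equation
\eqref{eq:zeta} gives
\begin{equation}\label{eq:sign}
\ddt\zeta_l=\gamma_{l-1}N\,(\lambda z_{l-1}-r_{l-1}z_l)
\le\gamma_{l-1}N\,r_{l-1}\,(\theta z_{l-1}-z_l).
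\end{equation}

Fix $T>t_0$ and set $M_l=\max_{[t_0,T]}\zeta_l\le\varrho_0/l$. Given $l>l_0$, pick
$s\in[t_0,T]$ with $\zeta_l(s)=M_l$. Since $\zeta_{l\pm1}(s)\le M_{l\pm1}$, we have
\[
M_l-M_{l+1}\le z_l(s)\qquad\text{and}\qquad 0\le z_{l-1}(s)\le M_{l-1}-M_l .
\]
Either $s=t_0$, or else $\ddt\zeta_l(s)\ge0$, in which case \eqref{eq:sign} gives
$z_l(s)\le\theta z_{l-1}(s)$. In both cases
\begin{equation}\label{eq:key}
M_l-M_{l+1}\le z_l(t_0)+\theta\,(M_{l-1}-M_l).
\end{equation}
Summing over $l\ge k$ and using $M_l\to0$, we obtain
\begin{equation}\label{eq:rec}
M_k\le\zeta_k(t_0)+\theta M_{k-1}\qquad\text{for all } k>l_0 .
\end{equation}
A second summation, over $l_0<k\le n$, yields
\[
(1-\theta)\sum_{k=l_0+1}^{n}M_k\le\varrho_0+\theta M_{l_0}\le2\varrho_0 .
\]
Letting first $T\to\infty$ and then $n\to\infty$ proves \eqref{eq:dom}.

Finally, suppose $z(t_m)\to\zinf$ \ws\ with $t_m\to\infty$. Then each
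$\zeta_l(t_m)$ converges to the corresponding tail of $\zinf$. By \eqref{eq:dom}
and dominated convergence,
$\varrho(\zinf)=\lim_m\sum_l\zeta_l(t_m)=\varrho_0$.\qed

\medskip\noindent
\textbf{Remarks.}
\begin{enumerate}
\item Testing the sign of a derivative at a maximum is the classical idea
behind all maximum principles, and \eqref{eq:sign} is the starting point of
\cite{HNN06} as well. The supersolutions of \cite{Can05,CEL19} are built from
increments which, in our notation, obey
$\sigma_l=\max\{z_l(t_0),\theta\sigma_{l-1}\}$. Inequality \eqref{eq:key} is the
counterpart of this recursion. The new point is that the running maxima of the
solution satisfy it by themselves, so nothing has to be constructed and nothing
has to be compared.

\item The dynamics enter only through the implication
$\ddt\zeta_l\ge0\Rightarrow z_l\le\theta z_{l-1}$. The proof therefore applies
unchanged to the standard model whenever $c_lz_1(t)\le\theta d_{l+1}$, with
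$d_{l+1}>0$, for all large $l$ and $t$.

\item Let $\phi_k>0$ satisfy $\phi_{k+1}\le\beta\phi_k$ with $\beta\theta<1$.
Multiplying \eqref{eq:rec} by $\phi_k$ before the second summation gives
\[
(1-\beta\theta)\sum_{k>l_0}\phi_k\sup_{t\ge t_0}\zeta_k(t)
\le\phi_{l_0+1}\,\varrho_0+\sum_{k>l_0}\phi_k\,\zeta_k(t_0).
\]
This is a uniform moment bound of the kind derived by comparison in
\cite[Section~2]{CEL19}.
\end{enumerate}

\end{document}
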